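\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\newcounter{chap}
\newcommand{\chap}[1]{\stepcounter{chap}\setcounter{section}{0}%
  \par\bigskip\bigskip
  \begin{center}\large\bfseries Chapter \Roman{chap}. #1\end{center}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\Tp}{{C_{p^\infty}}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calP}{\mathcal P}
\newcommand{\Sp}{\mathrm{Sp}}
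\newcommand{\Cyc}{\mathrm{CycSp}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\xto}{\xrightarrow}

\begin{document}

\title{On the Comparison Theorem for Cyclotomic Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikolaus and Scholze proved that a bounded below genuine cyclotomic spectrum amounts to a bounded below spectrum $X$ with circle action and one equivariant map $X\to X^{tC_p}$ for each prime $p$. We give a short proof of this theorem, integrally and $p$-typically. The only computation is that the representation $\lambda^a\oplus\lambda^b$ of $C_{ab}$ has vanishing Euler class. It takes the place of both the Tate orbit lemma and the separate argument for distinct primes. The inverse functor comes from a single equalizer, and checking that it is an inverse comes down to inverting a finite triangular matrix.
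\end{abstract}

\maketitle

\section*{Introduction}
\renewcommand{\thesection}{1}

The purpose of this paper is to explain, as directly as possible, why the two known notions of cyclotomic spectrum agree.

The older notion goes back to B\"okstedt--Hsiang--Madsen, \cite{BHM}, and Hesselholt--Madsen, \cite{HM}. Let $\T\Sp_\calF$ be the $\infty$-category of spectra with an action of the circle group $\T$ that is genuine for all finite subgroups. The multiplicative monoid $\mathbb N_{>0}$ acts on it by the geometric fixed point functors $\Phi^{C_n}$, and genuine cyclotomic spectra are the fixed points,
\[
\Cyc^\gen=(\T\Sp_\calF)^{h\mathbb N_{>0}}\ .
\]
An object thus carries equivalences $X\simeq\Phi^{C_n}X$ for all $n$, together with infinitely many coherences between them. The newer notion is due to Nikolaus--Scholze, \cite{NS}. An object of their $\infty$-category $\Cyc$ is just an object $X\in\Sp^{B\T}$ with an equivariant map $\varphi_p:X\to X^{tC_p}$ for each prime $p$. The composites $X\simeq\Phi^{C_p}X\to X^{tC_p}$ define a functor $U$ from the first $\infty$-category to the second. There are also $p$-typical versions, with one prime and with the group $\Tp$ in place of $\T$.

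\begin{thm}[{Nikolaus--Scholze, \cite[Theorems 1.4 and II.3.8]{NS}}]\label{thm:main}
The functors
\[
U:\Cyc^\gen\to\Cyc\qquad\text{and}\qquad U:\Cyc_p^\gen\to\Cyc_p
\]
restrict to equivalences between the full subcategories of objects whose underlying spectrum is bounded below.
\end{thm}

The best known consequence is a formula for topological cyclic homology in its classical definition $\TC^\gen$, which is recalled in Section~\ref{sec:tc}.

\begin{corollary}[{\cite[Theorems II.4.10 and II.4.11]{NS}}]\label{cor:tc}
For $X$ a bounded below genuine $p$-cyclotomic spectrum, respectively genuine cyclotomic spectrum, there are natural equivalences
\begin{align*}
\TC^\gen(X,p)&\simeq\fib\big(\varphi_p-\can:X^{h\Tp}\to(X^{tC_p})^{h\Tp}\big)\ ,\\
\TC^\gen(X)&\simeq\fib\big((\varphi_p-\can)_p:X^{h\T}\to\textstyle\prod_p(X^{tC_p})^{h\T}\big)\ .
\end{align*}
\end{corollary}

The original proof of Theorem~\ref{thm:main} has three substantial parts. The first is the Tate orbit lemma, which is reduced to Eilenberg--MacLane spectra and then to a calculation for $H\mathbb F_p$, \cite[Section I.2]{NS}. The second is a vanishing theorem for groups that are not of prime power order, proved using the finiteness of the stable stems, \cite[Lemma II.6.7]{NS}. The third is a theory of coalgebras for commuting endofunctors, in which a right adjoint is built from one infinite tower for each prime in turn, \cite[Section II.5]{NS}. A different route was found by Ayala--Mazel-Gee--Rozenblyum, \cite{AMGR}, and developed by Quigley--Shah, \cite{QS19}, \cite{QS21}. It first reconstructs all genuine spectra as a lax limit of generalized Tate constructions. This gives more than Theorem~\ref{thm:main}, but the Tate orbit lemma is still needed afterwards to collapse the lax limit.

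Our proof uses none of these results. It assumes only the textbook properties of genuine spectra listed in Section~\ref{sec:genuine}, and it has three steps.

First, let $m=ab$ with $a,b>1$, and let $\lambda$ be the standard character of $C_m$. The representation $V=\lambda^a\oplus\lambda^b$ has no $C_m$-fixed vectors, but it has fixed vectors for each subgroup of prime order, and its Euler class $ab\cdot c_1(\lambda)^2$ is zero. These three properties imply that, away from the trivial subgroup, a bounded below Borel spectrum is determined by its Tate constructions at the subgroups of prime order (Proposition~\ref{prop:borel}). It makes no difference to the argument whether $m$ is a prime power.

Second, we compare $\T\Sp_\calF$ with the $\infty$-category $\calP$ of sequences $(X_n)_{n\geq1}$ in $\Sp^{B\T}$ with maps $X_{np}\to X_n^{tC_p}$. The comparison functor has a right adjoint given by one equalizer. On geometric $C_m$-fixed points this equalizer is described by a finite triangular matrix, whose diagonal is invertible by the first step. Hence the two $\infty$-categories have the same bounded below objects (Theorem~\ref{thm:sequences}).

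Third, $\calP$ is a pullback of $\infty$-categories that are coinduced as $\infty$-categories with $\mathbb N_{>0}$-action. This makes the comparison functor equivariant for formal reasons and identifies its fixed points with $U$ (Lemma~\ref{lem:equivariance}). No coherence has to be constructed by hand.

Several of the ingredients have a history. The use of nilpotent Euler classes to show that there are no maps from $S^{\infty V}$ to a free spectrum is Carlsson's, from his proof of the Segal conjecture, \cite{Car}. Lemma~\ref{lem:euler} is an integral form of that argument; see \cite[Section 3.2]{Sub} for a recent $p$-complete form, and \cite{BBLNR} for a related use of representation spheres for cyclic $p$-groups. The functor $T$ in our proof of Proposition~\ref{prop:borel} is a variant of the obstruction used in that line of work, called the isotropy defect in \cite{Nik}. For chain complexes, the special role of the subgroups of prime order was found by Kaledin, \cite{Kal11}, \cite{Kal13}. The statement of Theorem~\ref{thm:sequences} is also known. It is indicated for $C_{p^n}$ in \cite[Remark II.4.8]{NS}, it is an analogue of the theorem of Krause--McCandless--Nikolaus on polygonic spectra, \cite{KMN}, and for the circle it is due to Wagner, \cite[Proposition 5.26]{Wag}, who also works with the right adjoint and with equalizers. What we contribute is the proof: the uniform treatment of all composite $m$ by one representation, the triangularity argument, and the passage to cyclotomic spectra by coinduction.

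Chapter I contains the first step, and Chapter II contains the other two and the deduction of Corollary~\ref{cor:tc}. The sections depend on each other as follows.

\medskip
\noindent\begin{tabular}{ll}
Theorem~\ref{thm:main}: & I.1 $\to$ I.2 $\to$ II.2 $\leftarrow$ II.1\\
Corollary~\ref{cor:tc}: & II.2 $\to$ II.3
\end{tabular}

\renewcommand{\thesection}{\Roman{chap}.\arabic{section}}
\chap{Borel spectra}

In this chapter we determine the geometric fixed points of a bounded below Borel spectrum. Section~\ref{sec:genuine} fixes notation and lists the facts that we take from the literature. Section~\ref{sec:euler} contains the only part of the proof of Theorem~\ref{thm:main} that is not formal.

\section{Genuine equivariant spectra}\label{sec:genuine}

We treat two cases at once.
\begin{itemize}
\item In the integral case, $G=\T$ and $M=\mathbb N_{>0}$, and $\calC=\T\Sp_\calF$ is obtained from genuine $\T$-spectra by inverting the maps that are equivalences of genuine $C_m$-spectra for all $m$.
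\item In the $p$-typical case, $G=\Tp$ and $M=\{1,p,p^2,\ldots\}$, and $\calC=\lim_kC_{p^k}\Sp$.
\end{itemize}
The letters $m,n$ denote elements of $M$, and $p$ runs over the primes in $M$. We identify $G/C_n$ with $G$ by the $n$-th power map. Put $\calB=\Sp^{BG}$, and let $u:\calC\to\calB$ be the forgetful functor. The monoid $M$ acts on $\calC$ by the functors $\Phi_n=\Phi^{C_n}$. Genuine ($p$-)cyclotomic spectra are by definition the objects of $\calC^{hM}$, \cite[Definitions II.3.1 and II.3.3]{NS}.

We use the following classical facts; see \cite[Chapter II, \S\S2, 7, 9]{LMS}, \cite[IV.6, V.4]{MM} and \cite[Section 6]{MNN}. Here $H$ is a finite cyclic group.

\begin{enumerate}
\item[(G1)] The $\infty$-category $\calC$ is stable and has all limits. The restriction functors $\calC\to C_m\Sp$ preserve limits and are jointly conservative.

\item[(G2)] For $N\subseteq H$, the functor $\Phi^N:H\Sp\to(H/N)\Sp$ is symmetric monoidal, preserves colimits, commutes with restriction, and sends $S^0\to S^V$ to $S^0\to S^{V^N}$. An object $Y\in H\Sp$ is zero if $\Phi^NY$ has zero underlying spectrum for every $N$. If this holds for every proper subgroup $N$, then $Y^H\simeq\Phi^HY$.

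\item[(G3)] In the cofiber sequence $EH_+\otimes Y\to Y\to\widetilde EH\otimes Y$, the last term has zero underlying spectrum, and the second map is an equivalence on $\Phi^N$ for $N\neq1$. There is a natural equivalence $(EH_+\otimes Y)^H\simeq(uY)_{hH}$, the Adams isomorphism.

\item[(G4)] The functors $u$ and $\Phi_n$ have fully faithful right adjoints $B$ and $\Xi_n$. The Borel spectrum $BuY$ is the function spectrum from $EG_+$ to $Y$, and $\Xi_nZ=\widetilde E\calF[C_n]\otimes\mathrm{inf}(Z)$, where $\calF[C_n]$ is the family of subgroups not containing $C_n$. The same formulas give the right adjoints for $C_m$ in place of $G$ when $n\mid m$, so these right adjoints commute with restriction.
\end{enumerate}

The references state (G4) for compact Lie groups. Since the formulas commute with restriction, the adjunctions descend to $\T\Sp_\calF$ and pass to the limit $\lim_kC_{p^k}\Sp$.

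Write
\[
L_n=u\Phi_n:\calC\to\calB\ ,\qquad K_n=\Xi_nB:\calB\to\calC\ .
\]
Then $K_n$ is a fully faithful right adjoint of $L_n$, and the $L_n$ are jointly conservative. From $\Phi_m\Phi_n\simeq\Phi_{mn}$ we get $K_{np}\simeq\Xi_nK_p$, and $L_m\Xi_n\simeq L_{m/n}$ for $n\mid m$. The Tate construction with its residual action is
\[
X^{tC_p}=L_pBX\ ,
\]
cf.~\cite{GM}, \cite[Proposition 2.1]{HM}. The comparison map $L_pY\to(uY)^{tC_p}$ is $L_p$ applied to the unit $Y\to BuY$.

If $n\nmid m$, then $K_nZ$ restricts to zero on $C_m$, by the formula for $\Xi_n$. Together with (G1), this gives the following rule.
\begin{enumerate}
\item[(G5)] In a product $\prod_iK_{n_i}Z_i$, the factors with $n_i\nmid m$ may be omitted after restricting to $C_m$, and hence after applying $L_m$.
\end{enumerate}
In every use of (G5), only finitely many factors remain.

\section{The Euler class lemma}\label{sec:euler}

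For $X\in\calB$, the units $BX\to K_pL_pBX$ define a map
\[
\gamma_X:BX\to\prod_pK_p(X^{tC_p})\ .
\]
The goal of this section is the following statement.

\begin{proposition}\label{prop:borel}
If $X\in\calB$ is bounded below, then $L_m(\gamma_X)$ is an equivalence for all $m>1$.
\end{proposition}

Boundedness enters through the next lemma. For a representation $V$, let $\alpha:S^{-V}\to\bS$ be the dual of the inclusion $S^0\to S^V$. It gives the transition maps in all towers below.

\begin{lemma}[Euler class lemma]\label{lem:euler}
Let $V$ be a complex representation of a finite group $H$ whose Euler class in $H^*(BH;\Z)$ is zero. If $X\in\Sp^{BH}$ is bounded below, then
\[
\lim\nolimits_k\,(S^{-kV}\otimes X)_{hH}\simeq0\ .
\]
\end{lemma}

\begin{proof}
We work in $\Sp^{BH}$. Under the Thom isomorphism, the composite $S^{-V}\xto{\alpha}\bS\to H\Z$ is the Euler class. So it is null, and $\alpha$ factors through the fiber $I=\tau_{\geq1}\bS$ of $\bS\to H\Z$. Hence the transition map from stage $k+j$ to stage $k$ factors through
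\[
(I^{\otimes j}\otimes S^{-kV}\otimes X)_{hH}\ .
\]
If $X$ is $c$-connective, this spectrum is $(j+c-k\dim_{\mathbb R}V)$-connective. Thus for fixed $i$ and $k$, the transition map is zero on $\pi_i$ once $j$ is large. Each tower of homotopy groups is therefore pro-zero, so its $\lim$ and $\lim^1$ vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:borel}]
Let $Y=\fib(\gamma_X)$. By (G5), we have $uY\simeq X$. For a prime $p$, (G5) identifies $L_p(\gamma_X)$ with $L_p$ of the unit of the adjunction between $L_p$ and $K_p$. This is an equivalence because $K_p$ is fully faithful. So $L_pY\simeq0$.

Now let $m=ab$ with $a,b>1$, and assume by induction that $L_dY\simeq0$ for all divisors $d$ of $m$ with $1<d<m$. Restrict everything to $H=C_m$. Let $\lambda$ be the standard character of $H$, put $V=\lambda^a\oplus\lambda^b$, and consider the exact functor $T:H\Sp\to\Sp$ given by
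\[
T(W)=\map_H(S^{\infty V},W)\simeq\lim\nolimits_k\,(S^{-kV}\otimes W)^H\ .
\]
We evaluate $T$ on the three terms of the cofiber sequence
\[
EH_+\otimes Y\to Y\to Q=\widetilde EH\otimes Y\ .
\]

\emph{The first term.} The Euler class of $V$ is $ab\,c_1(\lambda)^2$, which is zero because $\lambda^m$ is trivial. By (G3) and Lemma~\ref{lem:euler},
\[
T(EH_+\otimes Y)\simeq\lim\nolimits_k\,(S^{-kV}\otimes X)_{hH}\simeq0\ .
\]

\emph{The second term.} By (G5), $Y$ is the fiber of a map between finite sums of objects $K_nZ$, where $n$ is $1$ or a prime dividing $m$. Such an $n$ divides $a$ or $b$. Hence $V^{C_n}\neq0$, and $u\Phi^{C_n}S^{\infty V}=uS^{\infty V^{C_n}}$ is zero. The adjunction (G4) gives $T(K_nZ)\simeq0$. So $T(Y)\simeq0$.

\emph{The third term.} By (G3) and the induction hypothesis, $Q$ has zero geometric fixed points at all proper subgroups of $H$. As $V^H=0$, the map $\alpha\otimes Q$ is an equivalence on all geometric fixed points, hence an equivalence. So the tower defining $T(Q)$ is constant, and
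\[
T(Q)\simeq Q^H\simeq\Phi^HQ\simeq\Phi^HY\ .
\]

Since $T$ is exact, $\Phi^HY\simeq0$. This is the underlying spectrum of $L_mY$.
\end{proof}

\begin{remark}
For $H=C_{p^2}$ and $V=\lambda^p\oplus\lambda^p$, the limit in Lemma~\ref{lem:euler} is $\Sigma^{-1}(X_{hC_p})^{t(C_{p^2}/C_p)}$, by the description of the Tate construction as a limit of homotopy orbits in \cite[\S16]{GM}. So the Tate orbit lemma is a special case. We will not need this.
\end{remark}

\chap{Cyclotomic spectra}

In Section~\ref{sec:forget} we exhibit $U$ as the fixed points of an $M$-equivariant functor $L:\calC\to\calP$. In Section~\ref{sec:equivalence} we show that $L$ is an equivalence on bounded below objects, which proves Theorem~\ref{thm:main}. The formulas for $\TC$ follow in Section~\ref{sec:tc}.

\section{The forgetful functor}\label{sec:forget}

In this section and the next, $\Cyc$ stands for the integral or the $p$-typical $\infty$-category, according to the case. It is defined by the universal property that a functor $\calA\to\Cyc$ is a functor $f:\calA\to\calB$ together with a natural transformation $f\to f^{tC_p}$ for each $p$; this is the lax equalizer of \cite[Definition II.1.6]{NS}. If $j:\calC^{hM}\to\calC$ is the projection, then $U:\calC^{hM}\to\Cyc$ is given by $uj$ and the transformations
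\[
uj\simeq u\Phi_pj\to(uj)^{tC_p}\ .
\]

By an $M$-category we mean a functor from $BM$ to $\infty$-categories. The forgetful functor from $M$-categories to $\infty$-categories has a right adjoint, given by right Kan extension along $\ast\to BM$. It sends $\calD$ to $\prod_M\calD$, with $M$ acting by shifting indices. If $n$ acts on $\calA$ by $\sigma_n$, then the equivariant functor $\calA\to\prod_M\calD$ corresponding to $f:\calA\to\calD$ has $n$-th component $f\sigma_n$.

\begin{definition}
Let $\calP$ be the pullback of $M$-categories
\[\xymatrix{
\calP\ar[r]\ar[d]&\prod_M\prod_p\calB^{\Delta^1}\ar[d]^{(\ev_0,\ev_1)}\\
\prod_M\calB\ar[r]&\prod_M\prod_p(\calB\times\calB)\ ,
}\]
where the lower functor corresponds to $(X_n)_n\mapsto(X_p,X_1^{tC_p})_p$.
\end{definition}

An object of $\calP$ is thus a family $(X_n)_{n\in M}$ in $\calB$ with maps $\varphi_{n,p}:X_{np}\to X_n^{tC_p}$, subject to no relations. Mapping an $M$-category $\calA$ into the pullback square and using the adjunction at three corners gives the following description, naturally in $\calA$.
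\begin{enumerate}
\item[$(\ast)$] An equivariant functor $\calA\to\calP$ is the same as a functor $f:\calA\to\calB$ together with a natural transformation $f\sigma_p\to f^{tC_p}$ for each $p$.
\end{enumerate}
In particular, $u$ and the comparison maps $u\Phi_p\to u^{tC_p}$ define an equivariant functor
\[
L:\calC\to\calP\ ,\qquad Y\mapsto(L_nY)_n\ ,
\]
for which $\varphi_{n,p}$ is the comparison map of $\Phi_nY$.

\begin{lemma}\label{lem:equivariance}
There is an equivalence $\calP^{hM}\simeq\Cyc$ under which $L^{hM}$ corresponds to $U$.
\end{lemma}

\begin{proof}
A functor $\calA\to\calP^{hM}$ is an equivariant functor $\calA\to\calP$ for the trivial action on $\calA$. For the trivial action, $(\ast)$ is the universal property of $\Cyc$. This gives the equivalence. The functor $L^{hM}$ corresponds to the equivariant functor $Lj$, where $\calC^{hM}$ has the trivial action. By naturality of $(\ast)$, this is given by $uj$ and the transformations $uj\simeq u\Phi_pj\to(uj)^{tC_p}$, which are the data defining $U$.
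\end{proof}

\section{The equivalence}\label{sec:equivalence}

Let $\calP_+\subseteq\calP$ be the full subcategory of those $X$ for which every $X_n$ is bounded below; the bound may depend on $n$. Let $\calC_+\subseteq\calC$ be its preimage under $L$.

\begin{thm}\label{thm:sequences}
The functor $L:\calC_+\to\calP_+$ is an equivalence.
\end{thm}

\begin{proof}
We first write down a right adjoint of $L:\calC\to\calP$. Since $\calP$ is a pullback of an arrow category, its mapping spaces are equalizers:
\[
\Map_\calP(LY,X)\simeq\mathrm{Eq}\Big(\prod_n\Map_\calB(L_nY,X_n)\rightrightarrows\prod_{n,p}\Map_\calB(L_{np}Y,X_n^{tC_p})\Big)\ .
\]
The two maps send $(g_n)_n$ to the families with components
\[
L_{np}Y\xto{g_{np}}X_{np}\xto{\varphi_{n,p}}X_n^{tC_p}\qquad\text{and}\qquad L_{np}Y\to(L_nY)^{tC_p}\xto{g_n^{tC_p}}X_n^{tC_p}\ .
\]
If $\tilde g_n:\Phi_nY\to BX_n$ is adjoint to $g_n$, then the second composite is $L_p(\tilde g_n)$. Its adjoint $\Phi_nY\to K_p(X_n^{tC_p})$ is $\tilde g_n$ followed by the $p$-th component of $\gamma_{X_n}$. So $\Map_\calP(L(-),X)$ is represented by
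\[
KX=\fib\Big(\prod_nK_nX_n\xto{\ \gamma-\varphi\ }\prod_{n,p}K_{np}(X_n^{tC_p})\Big)\ ,
\]
where $\gamma=\prod_n\Xi_n(\gamma_{X_n})$ and $\varphi$ has components $K_{np}(\varphi_{n,p})$. Thus $L$ has a right adjoint $K$. The $m$-th component of the counit is the projection
\[
\epsilon_m:L_mKX\to L_mK_mX_m\simeq X_m\ .
\]

We claim that $\epsilon_m$ is an equivalence if $X\in\calP_+$. For $n\mid m$, put
\[
A_n=L_mK_nX_n\ ,\qquad D_n=\bigoplus_{p\,\mid\,m/n}L_mK_{np}(X_n^{tC_p})\ .
\]
Note that $D_m=0$. By (G5), $L_mKX$ is the fiber of
\[
\gamma-\varphi:\bigoplus_{n\mid m}A_n\longrightarrow\bigoplus_{n\mid m,\ n<m}D_n\ ,
\]
and $\epsilon_m$ is the projection to $A_m$. So the fiber of $\epsilon_m$ is the fiber of the restricted map
\[
\gamma-\varphi:\bigoplus_{n\mid m,\ n<m}A_n\longrightarrow\bigoplus_{n\mid m,\ n<m}D_n\ .
\]
Here $\gamma$ sends $A_n$ to $D_n$, while $\varphi$ sends $A_n$ to the summands $D_{n/p}$, which have smaller index. The matrix is therefore triangular. Its diagonal entries are the maps $L_m\Xi_n(\gamma_{X_n})\simeq L_{m/n}(\gamma_{X_n})$ with $m/n>1$, and these are equivalences by Proposition~\ref{prop:borel}. Hence the matrix is invertible, which proves the claim.

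So the counit $LKX\to X$ is an equivalence for $X\in\calP_+$, and in particular $K$ sends $\calP_+$ to $\calC_+$. For $Y\in\calC_+$, the triangle identity now shows that $L$ sends the unit $Y\to KLY$ to an equivalence. As $L$ is conservative, the unit is an equivalence as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The subcategories $\calC_+$ and $\calP_+$ are stable under $M$. By Theorem~\ref{thm:sequences}, $L$ induces an equivalence $(\calC_+)^{hM}\simeq(\calP_+)^{hM}$. These are the full subcategories of $\calC^{hM}$ and $\calP^{hM}$ on the objects lying over $\calC_+$ and $\calP_+$. For a fixed point, all $L_nY$ are equivalent to $uY$, and all $X_n$ are equivalent to $X_1$. So on both sides the condition is that the underlying spectrum is bounded below. By Lemma~\ref{lem:equivariance}, the equivalence is the restriction of $U$.
\end{proof}

\begin{remark}
Boundedness was used only to obtain the conclusion of Lemma~\ref{lem:euler} for the representations $\lambda^a\oplus\lambda^b$. So $U$ is an equivalence on all objects whose underlying object of $\calB$ satisfies that conclusion. This includes every $H\Z$-module $X$ in $\calB$, bounded or not. Indeed, $X\to H\Z\otimes X$ then has a retraction, so $I\otimes X\to X$ is null, and so are the transition maps of the tower.
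\end{remark}

\section{Comparison of TC}\label{sec:tc}

For a genuine $p$-cyclotomic spectrum $X$, let $F:X^{C_{p^k}}\to X^{C_{p^{k-1}}}$ be the inclusion of fixed points, and let $R$ be the composite $X^{C_{p^k}}\to(\Phi_pX)^{C_{p^{k-1}}}\simeq X^{C_{p^{k-1}}}$. These maps commute, and by definition
\[
\TC^\gen(X,p)=\fib\big(1-F:\lim\nolimits_RX^{C_{p^k}}\to\lim\nolimits_RX^{C_{p^k}}\big)\ .
\]
For a genuine cyclotomic spectrum $X$, the integral version is defined as the pullback
\[
\TC^\gen(X)=X^{h\T}\times_{\prod_p(X^\wedge_p)^{h\T}}\prod_p\TC^\gen(X,p)^\wedge_p\ ,
\]
cf.~\cite[Section II.4]{NS}. This uses that $Z^{h\T}\simeq Z^{h\Tp}$ for every $p$-complete $Z\in\Sp^{B\T}$, which holds because the fiber $K(\Z[1/p],1)$ of $B\Tp\to B\T$ has the mod $p$ homology of a point.

The deduction of the corollary from the theorem is standard, and we include it for completeness. Its first half is the corepresentability of $\TC$, cf.~\cite{BM}, and its second half follows \cite[Theorem II.4.11]{NS}.

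\begin{proof}[Proof of Corollary~\ref{cor:tc}]
Consider first the $p$-typical case. The spectrum $\TC^\gen(X,p)$ is the total fiber of the commuting endomorphisms $1-R$ and $1-F$ of $\prod_kX^{C_{p^k}}$. So it is also the fiber of $1-R$ on
\[
\lim\nolimits_FX^{C_{p^k}}=\map_\calC(\bS,X)\ .
\]
On this spectrum, $R$ is the map induced by $\Phi_p$ and the equivalences $\Phi_p\bS\simeq\bS$ and $\Phi_pX\simeq X$. As $\Cyc_p^\gen$ is the equalizer of the identity and $\Phi_p$, the fiber of $1-R$ is the mapping spectrum from $\bS$ to $X$ in $\Cyc^\gen_p$. By Theorem~\ref{thm:main}, we obtain
\[
\TC^\gen(X,p)\simeq\map_{\Cyc_p}(U\bS,UX)\ ,
\]
compatibly with the maps of both sides to $X^{h\Tp}$. The Frobenius of $U\bS$ is the canonical map $\bS\to\bS^{hC_p}\to\bS^{tC_p}$. So the equalizer formula for mapping spectra in $\Cyc_p$ identifies the right side with the fiber of $\varphi_p-\can$.

For the integral case, note that $X^{tC_p}$ is $p$-complete. Indeed, it is the limit of the spectra $(\tau_{\leq k}X)^{tC_p}$, since homotopy fixed points preserve limits and homotopy orbits preserve connectivity. Each $\tau_{\leq k}X$ has finitely many nonzero homotopy groups, and Tate cohomology of $C_p$ is killed by $p$. So the homotopy groups of $(\tau_{\leq k}X)^{tC_p}$ are killed by a power of $p$, and this spectrum is $p$-complete. Completing the $p$-typical formula therefore gives fiber sequences
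\[
\TC^\gen(X,p)^\wedge_p\to(X^\wedge_p)^{h\T}\to(X^{tC_p})^{h\T}\ ,
\]
in which the second map restricts to $\varphi_p-\can$ on $X^{h\T}$. Taking the product over $p$ and pulling back to $X^{h\T}$ gives the second formula.
\end{proof}

\end{document}
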